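\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amsthm, amssymb}

\DeclareMathOperator{\bs}{bs}
\newcommand{\Dp}{D^{p\parallel}}
\newcommand{\Qp}{Q^{p\parallel}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Largest Parallel Quantum Speedup\\ for Total Functions in the Query Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For total Boolean functions, the largest saving that quantum queries can offer over deterministic ones is known to be quartic. We study the same question when queries are made in parallel, and settle it up to logarithmic factors. If a quantum algorithm computes a total function $f$ in $r$ rounds of $p$ queries each, then $f$ has a decision tree of depth $O(p^2r^4)$. This is nearly optimal for all $p$ and all $r$ above a constant. Earlier results give $O(p^3r^4)$. In particular, with polylogarithmically many rounds, neither randomized nor quantum algorithms can beat a quadratic speedup by more than polylogarithmic factors.

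The main step is the tight inequality $\deg(f)\le 36pr^2$. We prove it by following the commutator of the algorithm with Huang's signed hypercube matrix. The inequality also gives optimal parallel quantum lower bounds for monotone graph properties, and a linear lower bound for constant-round pseudo-deterministic search.
\end{abstract}

\section{Introduction}

Grover's algorithm searches about $r^2$ items with $r$ queries. If we may ask $p$ queries at a time, then in $r$ rounds we can search about $pr^2$ items, by running $p$ searches side by side. Zalka \cite{Zal} showed that one cannot do essentially better. For search, then, the quantum advantage comes entirely from the rounds, and the width $p$ is worth no more than it would be classically.

For other total functions, width is worth more. The pointer functions of Ambainis et al.\ \cite{ABB} have randomized algorithms that are nearly quadratically faster than any decision tree, and the saving comes from random sampling, which can be done in parallel. So we may ask how hard a total function can be, if it is computable in $r$ rounds of $p$ quantum queries.

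For $p=1$ the answer is known. Write $D(f)$, $R(f)$ and $Q(f)$ for the deterministic, randomized and quantum query complexities of a total function $f$. Beals et al.\ \cite{BBC} proved $D(f)=O(Q(f)^6)$. Using Huang's proof of the Sensitivity Conjecture \cite{Hua}, Aaronson, Ben-David, Kothari, Rao and Tal \cite{ABKRT} showed $\deg(f)=O(Q(f)^2)$ and deduced $D(f)=O(Q(f)^4)$. This matches an example of \cite{ABB}.

The question for general $p$ was taken up by Jeffery, Magniez and de Wolf \cite{JMW}. Let $\Dp(f)$ and $\Qp(f)$ be the numbers of rounds needed by deterministic and quantum algorithms of width $p$, and let $\bs(f)$ be the block sensitivity. They proved that for each $c>1$,
\begin{equation}\label{jmw}
\Dp(f)=O\big(\Qp(f)^{6+4/(c-1)}\big)\qquad\text{whenever } p\le \bs(f)^{1/c},
\end{equation}
and conjectured a polynomial relation for all $p$. Carolan, Gilani and Vempati \cite{CGV} refuted this conjecture, so the true relation has to involve $p$. The best bound we can extract from the literature combines $\bs(f)=O(pr^2)$ from \cite{JMW} with $\deg(f)=O(p^2r^2)$ from \cite{ABKRT}. It reads $D(f)=O(p^3r^4)$.

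The exponent $3$ here reflects an old difficulty. When $r$ is constant, the bound is the counterpart of Nisan's inequality $D(f)=O(R(f)^3)$ \cite{Nis}. That inequality stood from 1989 until very recently, when Kothari \cite{Kot} lowered the exponent to $2.943$. The best known separation is quadratic.

\subsection{Our Results}

We determine the dependence on both parameters. Throughout, algorithms may err with probability $1/3$, and Boolean functions are total.

\begin{theorem}\label{main}
If $\Qp(f)\le r$, then
\[\deg(f)\le 36\,pr^2,\qquad D(f)\le 1296\,p^2r^4,\qquad \Dp(f)\le 1296\,pr^4 .\]
Conversely, there is a constant $\kappa$ such that for all integers $p\ge1$ and $r\ge 18$, some Boolean function $f$ has $\Qp(f)\le r$ and
\[D(f)=\Omega\left(\frac{p^2r^4}{\log^{\kappa}(pr)}\right),\qquad \Dp(f)=\Omega\left(\frac{pr^4}{\log^{\kappa}(pr)}\right).\]
\end{theorem}

The bound on the degree is tight up to a constant, as parallel search shows. A first consequence is the correct exponent in (\ref{jmw}).

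\begin{corollary}\label{corjmw}
Fix $c>1$. If $p\le\bs(f)^{1/c}$, then $\Dp(f)=O(\Qp(f)^{4+2/(c-1)})$. No smaller exponent is valid.
\end{corollary}

The theorem is also informative for classical algorithms.

\begin{corollary}\label{corrand}
Suppose a randomized algorithm computes $f$ with at most $q$ queries.
\begin{itemize}
\item[(i)] If it asks them in at most $r$ batches, then $\deg(f)=O(qr)$ and $D(f)=O(q^2r)$.
\item[(ii)] If each decision tree in its support has at most $2^s$ leaves, where $s\geq 1$, then $\deg(f)=O(qs)$ and $D(f)=O(q^2s)$.
\end{itemize}
\end{corollary}

By Lemma \ref{example} below, nine batches already permit a nearly quadratic speedup. So for algorithms with $q^{o(1)}$ rounds, the exponent in Nisan's problem is exactly $2$. Part (i) is stronger than Kothari's bound whenever $r\le q^{0.94}$. We do not improve his bound for unrestricted randomized algorithms, and that case remains open.

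Read as a lower bound, Theorem \ref{main} says that $\Qp(f)\ge\frac16\sqrt{\deg(f)/p}$. Lower bounds for particular classes, namely symmetric functions and read-once formulas, were obtained by a different method in \cite{CGV}. Dodis and Khanna \cite{DK} proved that every nontrivial monotone property of $v$-vertex graphs has degree $\Omega(v^2)$. This gives a parallel version of the quantum Aanderaa--Karp--Rosenberg theorem of \cite{ABKRT}, which is tight for the property of having an edge.

\begin{corollary}
Every nontrivial monotone property $f$ of $v$-vertex graphs has $\Qp(f)=\Omega(v/\sqrt p)$. \qed
\end{corollary}

Our last application concerns the problem FIND1: given $x\in\{0,1\}^N$ with at least $N/2$ ones, output the position of a one. An algorithm is \textit{pseudo-deterministic} if on each such $x$ it gives one fixed correct answer with probability at least $2/3$. Goldwasser, Impagliazzo, Pitassi and Santhanam \cite{GIPS} proved that this takes $\Omega(\sqrt N)$ queries, even for quantum algorithms. With few rounds, far more are needed.

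\begin{corollary}\label{corfind}
A pseudo-deterministic quantum algorithm for FIND1 with $r$ rounds of width $p$ has $pr^2=\Omega(N)$. A classical one with $r$ batches makes $\Omega(N/r)$ queries in total.
\end{corollary}

\subsection{Outline and Methods}

Midrij\={a}nis \cite{Mid} showed that $D(f)\le\bs(f)\deg(f)$, and the bound $\bs(f)=O(pr^2)$ is known. So the first half of Theorem \ref{main} comes down to the bound on the degree.

The closest earlier argument is that of \cite{ABKRT}, which has two stages. Huang assigns signs to the edges of the $n$-cube so that the adjacency matrix $A$ satisfies $A^2=nI$. The first stage uses $A$ to show that the graph of sensitive edges of a function of full degree has spectral norm at least $\sqrt n$. The signs are discarded at this point. The second stage bounds the norm of this unsigned graph by the query complexity. That route cannot give our result: the parity of $p$ bits takes one round, yet its graph has norm $p$.

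We keep the signs, and carry them into the algorithm. In a suitable basis, a round of $p$ queries multiplies each amplitude by a parity of at most $p$ input bits. The matrix $A$ is a sum of $n$ anticommuting reflections, one for each input bit. A parity of $p$ bits commutes with all but $p$ of them, and those $p$ have a sum of norm only $\sqrt p$. Hence each round adds $O(\sqrt p)$ to the norm of the commutator between $A$ and the algorithm. Huang's eigenvector shows that this norm must reach $\Omega(\sqrt n)$.

For the second half of the theorem we compose two known functions. The outer one has a quartic sequential speedup, and accounts for the factor $r^4$. The inner one is a function of Ben-David and Kothari \cite{BK}. We show that its quadratic randomized speedup is available in nine rounds, and this accounts for the factor $p^2$.

\section{Definitions and Preliminary Results}

\subsection{Parallel Query Algorithms}\label{model}

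For $S\subseteq[n]$, let $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. A quantum query to $x\in\{0,1\}^n$ is the map $|i,b\rangle\mapsto(-1)^{bx_i}|i,b\rangle$. A round of width $p$ applies this map to $p$ registers at once. It therefore multiplies each basis state $|z\rangle$ of the whole memory by a sign:
\[O_x|z\rangle=\chi_{S(z)}(x)\,|z\rangle,\qquad |S(z)|\le p,\]
where the set $S(z)$ does not depend on $x$. Our lower bounds use nothing else about $O_x$.

A \textit{$(p,r)$-algorithm} consists of operators $O_x$ of this form on a finite-dimensional space $\mathcal H$, a unit vector $\psi_0$, unitaries $U_1,\ldots,U_r$, and an orthogonal projector $\Pi$. Its final state and acceptance probability are
\[\psi(x)=U_rO_x\cdots U_1O_x\psi_0,\qquad P(x)=\|\Pi\psi(x)\|^2 .\]
It \textit{computes} $f$ if $|P(x)-f(x)|\le1/3$ for all $x$. Thus $\Qp(f)\le r$ implies that some $(p,r)$-algorithm computes $f$. If we fix some of the input bits, we get a $(p,r)$-algorithm on the remaining ones, since the fixed signs can be absorbed into the $U_t$.

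A quantum algorithm can simulate a randomized one with the same width and the same number of rounds. Batches of unequal size cause no trouble:

\begin{claim}\label{batches}
A randomized algorithm making at most $q$ queries in at most $r$ batches can be simulated by a $(p',r')$-algorithm with $p'r'^2\le 8qr$.
\end{claim}

\begin{proof}
We may assume $r\le q$. Put $p'=\lceil q/r\rceil\le 2q/r$, and split each batch of size $b$ into $\lceil b/p'\rceil$ rounds. This takes at most $r+q/p'\le2r$ rounds.
\end{proof}

\subsection{Degree and Block Sensitivity}

The \textit{degree} $\deg(f)$ is the degree of the real multilinear polynomial that equals $f$ on $\{0,1\}^n$. It is $n$ exactly when $\sum_x(-1)^{f(x)}\chi_{[n]}(x)\ne0$. A set $B\subseteq[n]$ is a \textit{sensitive block} for $x$ if flipping the bits in $B$ changes $f(x)$. The \textit{block sensitivity} $\bs(f)$ is the largest number of disjoint sensitive blocks for any one input.

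The next two lemmas are known. We include proofs in order to have the exact forms we need.

\begin{lemma}[\cite{Mid}]\label{mid}
$D(f)\le\bs(f)\deg(f)$, and $\Dp(f)\le\bs(f)\lceil\deg(f)/p\rceil$.
\end{lemma}

\begin{proof}
As long as the answers so far leave $f$ nonconstant, pick a monomial of largest degree in the restricted polynomial and query all its variables. Consider one such phase on input $x$. Set all the other free variables as in $x$. This does not change the coefficient of our monomial, so the function is still nonconstant. Hence the variables of the monomial contain a sensitive block for $x$. Different phases query disjoint sets, so there are at most $\bs(f)$ phases. Each consists of at most $\deg(f)$ nonadaptive queries.
\end{proof}

\begin{lemma}[\cite{Zal}, \cite{JMW}]\label{bslemma}
If a $(p,r)$-algorithm computes $f$, then $\bs(f)\le36pr^2$.
\end{lemma}

\begin{proof}
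We use the hybrid argument of \cite{BBBV}. Let $B_1,\ldots,B_b$ be disjoint sensitive blocks for $x$, and let $y_j$ be $x$ with $B_j$ flipped. Let $\phi_t$ be the state just before round $t$ on input $x$. Let $\Pi_j$ project onto the basis states $z$ for which $S(z)$ meets $B_j$. The operators $O_x$ and $O_{y_j}$ agree on all other basis states, so
\[\frac13\le|P(x)-P(y_j)|\le\|\psi(x)-\psi(y_j)\|\le2\sum_{t=1}^r\|\Pi_j\phi_t\| .\]
By Cauchy--Schwarz, $1/9\le4r\sum_t\|\Pi_j\phi_t\|^2$. Each $S(z)$ meets at most $p$ blocks, so $\sum_j\|\Pi_j\phi_t\|^2\le p$ for every $t$. Summing over $j$ gives $b/9\le4pr^2$.
\end{proof}

For the second half of Theorem \ref{main} we quote two results. The first quartic separation is due to \cite{ABB}. The form below follows from Theorem 1 of \cite{BK}, which gives the same lower bound even for certificate complexity.

\begin{theorem}[\cite{ABB}, \cite{BK}]\label{quartic}
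There are Boolean functions $g_m$, for $m=1,2,\ldots$, with $D(g_m)=\Omega(m^2)$ and $Q(g_m)=O(\sqrt m\,\log^{O(1)}(2m))$.
\end{theorem}

Let $g\circ h$ denote $g$ applied to the values of $h$ on disjoint blocks of variables.

\begin{theorem}[\cite{Tal}, \cite{Mon}]\label{compose}
For all Boolean functions $g$ and $h$, we have $D(g\circ h)=D(g)D(h)$.
\end{theorem}

\subsection{Huang's Matrix}

For $i\in[n]$, define a $2^n\times2^n$ matrix $\gamma_i$ by
\[\gamma_i|x\rangle=(-1)^{x_1+\cdots+x_{i-1}}\,|x\oplus e_i\rangle .\]
It is real and symmetric, and $\gamma_i^2=I$. For $i<j$, flipping bit $i$ changes the sign used by $\gamma_j$, while flipping bit $j$ does not change the sign used by $\gamma_i$. Hence $\gamma_i\gamma_j=-\gamma_j\gamma_i$. Put $A_S=\sum_{i\in S}\gamma_i$. The cross terms in $A_S^2$ cancel, so
\begin{equation}\label{norm}
A_S^2=|S|\,I,\qquad \|A_S\|=\sqrt{|S|}.
\end{equation}
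Here and below, the norm of a matrix is its operator norm. The matrix $A=A_{[n]}$ is the one introduced by Huang \cite{Hua}. This description of it appears in \cite{Kar} and \cite{Mat}.

\begin{lemma}[\cite{Hua}]\label{huang}
Let $n\geq 1$, and let $H\subseteq\{0,1\}^n$ have more than $2^{n-1}$ elements. Then there is a real unit vector $v$, supported on $H$, with $Av=\sqrt n\,v$.
\end{lemma}

\begin{proof}
Since $A^2=nI$ and $A$ has trace $0$, its eigenspace for $\sqrt n$ has dimension $2^{n-1}$. The vectors supported on $H$ form a space of larger dimension. The two dimensions sum to more than $2^n$, so the spaces share a nonzero vector.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{First Steps}

The first half of the theorem rests on the following lemma.

\begin{lemma}\label{degree}
If a $(p,r)$-algorithm computes $f$, then $\deg(f)\le36pr^2$.
\end{lemma}

Indeed, Lemmas \ref{mid}, \ref{bslemma} and \ref{degree} give $D(f)\le(36pr^2)^2$ and $\Dp(f)\le36pr^2\cdot36r^2$.

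The second half rests on an example with a constant number of rounds.

\begin{lemma}\label{example}
For each $n\ge2$ there is a Boolean function $h_n$ with $D(h_n)\ge n^2/2$ that has a randomized algorithm with $9$ rounds of width $O(n\log^5n)$. The algorithm rejects every $0$-input, and accepts every $1$-input with probability at least $7/8$.
\end{lemma}

We prove Lemma \ref{degree} in Section \ref{comm}. In Section \ref{apply} we complete the theorem assuming Lemma \ref{example}, which is then proved in Section \ref{construct}.

\subsection{Signed Commutators}\label{comm}

Write $[X,Y]=XY-YX$. For a function $G:\{0,1\}^n\to\mathbb R$, let $M_G$ be the diagonal matrix with entries $G(x)$. The \textit{signed commutator} of $G$ is $[A,M_G]$. Its entry at an edge $(x,y)$ of the cube is $G(y)-G(x)$ times Huang's sign, and its other entries are zero. We bound its norm from above for algorithms, and from below for functions of full degree.

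\begin{claim}\label{upper}
Let $P$ be the acceptance probability of a $(p,r)$-algorithm, and let $G=1-2P$. Then $\|[A,M_G]\|\le4r\sqrt p$.
\end{claim}

\begin{proof}
Let $Z_S=M_{\chi_S}$. It commutes with $\gamma_i$ when $i\notin S$, and anticommutes with $\gamma_i$ when $i\in S$. So $[A,Z_S]=2A_SZ_S$. As $Z_S$ is unitary, (\ref{norm}) gives
\begin{equation}\label{parity}
\|[A,Z_S]\|=2\sqrt{|S|}.
\end{equation}

Now let the input occupy a register of its own. On $\mathbb C^{2^n}\otimes\mathcal H$, put $\widehat A=A\otimes I$ and
\[\mathcal O=\sum_x|x\rangle\langle x|\otimes O_x=\sum_z Z_{S(z)}\otimes|z\rangle\langle z| .\]
The second expression shows that $[\widehat A,\mathcal O]$ is block diagonal, with blocks $[A,Z_{S(z)}]$. By (\ref{parity}),
\[\|[\widehat A,\mathcal O]\|\le2\sqrt p .\]

Define
\[\mathcal U=(I\otimes U_r)\,\mathcal O\cdots(I\otimes U_1)\,\mathcal O,\qquad
\mathcal W=\mathcal U^*\,\big(I\otimes(I-2\Pi)\big)\,\mathcal U .\]
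Since $\mathcal O^*=\mathcal O$, the operator $\mathcal W$ is a product of unitaries of which $2r$ equal $\mathcal O$. The remaining factors act only on $\mathcal H$, so they commute with $\widehat A$. Repeated use of the rule $[\widehat A,XY]=[\widehat A,X]Y+X[\widehat A,Y]$ yields
\[\|[\widehat A,\mathcal W]\|\le 2r\cdot2\sqrt p .\]

Finally, let $J$ be the isometry $u\mapsto u\otimes\psi_0$. The matrix $J^*\mathcal WJ$ is diagonal, with entries $\langle\psi(x),(I-2\Pi)\psi(x)\rangle=G(x)$. Thus it equals $M_G$. Also $JA=\widehat AJ$ and $AJ^*=J^*\widehat A$. Therefore $[A,M_G]=J^*[\widehat A,\mathcal W]J$, and the claim follows.
\end{proof}

\begin{claim}\label{lower}
Let $f:\{0,1\}^n\to\{0,1\}$ have degree $n\geq 1$. Suppose $(-1)^{f(x)}G(x)\ge1/3$ for all $x$. Then $\|[A,M_G]\|\ge\frac23\sqrt n$.
\end{claim}

\begin{proof}
Write $\chi=\chi_{[n]}$. Since $f$ has degree $n$, there is a sign $\sigma\in\{1,-1\}$ for which
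\[H=\{x:(-1)^{f(x)}=\sigma\chi(x)\}\]
has more than $2^{n-1}$ elements. Take $v$ from Lemma \ref{huang}, and let $w=M_\chi v$. This is a unit vector. Since $M_\chi$ anticommutes with $A$, we have $Aw=-\sqrt n\,w$. Hence
\[\langle w,[A,M_G]v\rangle=\langle Aw,M_Gv\rangle-\langle w,M_GAv\rangle
=-2\sqrt n\sum_{x\in H}v(x)^2\chi(x)G(x).\]
On $H$ we have $\sigma\chi(x)G(x)\ge1/3$. So the last sum has absolute value at least $1/3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{degree}]
Let $d=\deg(f)$, and assume $d\ge1$. Choose a monomial of degree $d$, and set all variables outside it to $0$. What remains is a function of degree $d$ on $d$ variables, computed by a $(p,r)$-algorithm. If $P$ is the acceptance probability of that algorithm, then both claims apply to $G=1-2P$. They give $\frac23\sqrt d\le4r\sqrt p$, that is, $d\le36pr^2$.
\end{proof}

\subsection{Application of the Nine-Round Algorithm}\label{apply}

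We now deduce the second half of Theorem \ref{main} from Lemma \ref{example}. Given $p\ge1$ and $r\ge18$, let $L=\log_2(pr)$. For a large constant $K$, put
\[m=\left\lfloor\frac{r^2}{KL^K}\right\rfloor,\qquad n=\left\lfloor\frac{p}{KL^K}\right\rfloor .\]
Let $g=g_m$ be as in Theorem \ref{quartic}, and let $h=h_n$. If $m$ is below the constant from which the bounds of Theorem \ref{quartic} hold, we instead let $g$ be the identity function on one bit. We do the same for $h$ if $n<2$. Put $f=g\circ h$. In all cases, Theorem \ref{compose} gives
\[D(f)=\Omega\big((m+1)^2(n+1)^2\big)=\Omega\big(p^2r^4/L^{4K}\big).\]
Since $\Dp(f)\ge D(f)/p$, both of the required lower bounds hold with $\kappa=4K$.

It remains to show $\Qp(f)\le r$. For $K$ large enough, $g$ has a sequential quantum algorithm with error at most $1/10$ and with $T\le r/18$ queries. (If $g$ is the identity, then $T=1$.) If $h$ is the identity we are done. Otherwise, run $O(\log(2T))$ copies of the algorithm for $h$ side by side, and accept if any of them accepts. This reduces the error to $\epsilon=(100T)^{-2}$. There are still $9$ rounds, and the width is $O(nL^6)$, which is at most $p$ for large $K$.

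We simulate each query $|i,b\rangle$ of the algorithm for $g$ in the usual way. Using fresh workspace, run the amplified algorithm reversibly on block $i$, with its random choices in superposition. Multiply by $(-1)^{b\cdot\text{answer}}$, and then undo the computation. This takes $18$ rounds, and the resulting state is within $2\sqrt\epsilon$ of the result of a perfect query. Over $T$ queries these errors add up to at most $1/50$. So we compute $f$ in $18T\le r$ rounds of width $p$, with error at most $1/10+1/50<1/3$. \qed

\subsection{Construction of the Nine-Round Algorithm}\label{construct}

Here we prove Lemma \ref{example}. The function is that of Ben-David and Kothari \cite{BK}, with a slightly simpler encoding. The lower bound, the initial sampling step and the comparison test below are also theirs. They finish by eliminating candidates one comparison at a time. We replace this with a constant-round procedure, in the spirit of Reischuk's parallel selection algorithm \cite{Rei}.

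There are $2n$ \textit{teams}, each with $n$ \textit{players}. The input has two parts:
\begin{itemize}
\item For each pair $\{c,d\}$ of teams, there is a \textit{list} $X^{\{c,d\}}$ of $n$ entries. Each entry is a player or the symbol $\bot$.
\item Each player $a$, of team $c$ say, has a \textit{card}. It holds a number $Y^a_d\in\{0,\ldots,n-1\}$ for every team $d\ne c$.
\end{itemize}
Each entry and each number is encoded by $O(\log n)$ bits. Every bit string encodes some value, and the all-zero string encodes $\bot$ or $0$.

A player $a$ of team $c$ is a \textit{champion} if $\sum_dY^a_d<n$ and, for every $d\ne c$, the list $X^{\{c,d\}}$ begins with $Y^a_d$ copies of $\bot$ followed by $a$. Let $h_n=1$ if and only if there is a champion.

First we show $D(h_n)\ge n^2/2$. The all-zero input has no champion. Suppose a decision tree reads fewer than $n^2/2$ bits of it, and pick a player uniformly at random. Its card is touched with probability less than $1/4$. The expected number of bits read in the lists of its team is less than $n/2$, so this number reaches $n$ with probability less than $1/2$. Hence some player $a$ has an untouched card, and fewer than $n$ touched entries in its team's lists. Write $a$ in the first untouched entry of each of these lists, and fill in its card to match. Now $a$ is a champion, and no bit that was read has changed. So the tree does not compute $h_n$.

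Next we define a way to compare distinct players $a$ and $a'$. Fix in advance a list whose pair of teams includes the teams of both. Each player's card names a position in that list, namely the relevant number plus one. Call a player \textit{supported} if it does appear at that position. If exactly one of the two is supported, it \textit{beats} the other. If both are, the one in the earlier position wins. If neither is, we decide by a fixed order.

Thus each input defines a tournament on the players. A champion is always supported and is preceded only by $\bot$'s, so it beats every other player. Any set of comparisons can be made in two rounds, one for the cards and one for the lists, with $O(\log n)$ queries per comparison.

Say that a subset $\Delta$ of a set $V$ of players \textit{dominates} $V$ if each member of $V\setminus\Delta$ is beaten by a member of $\Delta$. Put
\[s=\lceil\sqrt n\,\rceil,\qquad k=\lfloor\log_2s\rfloor+1,\qquad
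M=\frac{8n}{s}\ln\big(16(8n+1)^k\big)=O(\sqrt n\log^2n).\]
Every set of at most $s$ players has a dominating subset of size at most $k$. To find one, repeatedly choose a player who beats at least half of the others that remain, and remove it together with those it beats.

The algorithm is as follows.
\begin{itemize}
\item[] \textbf{Round 1.} For each team, choose four of its lists independently at random, and read their first entries. Let $C$ be the set of players seen, so $|C|\le8n$. Reject if $C$ is empty.
\item[] \textbf{Rounds 2--3.} Draw $s$ independent uniform samples from $C$, and compare all pairs of distinct sampled players. Choose a subset $\Delta$ of size at most $k$ that dominates the sample.
\item[] \textbf{Rounds 4--5.} Compare each member of $C\setminus\Delta$ with each member of $\Delta$. Let $W(\Delta)$ consist of those who beat all of $\Delta$. Reject if $|W(\Delta)|>M$.
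\item[] \textbf{Rounds 6--7.} Compare all pairs in $\Delta\cup W(\Delta)$. Let $a$ be the player who beats all the others, and reject if there is none.
\item[] \textbf{Rounds 8--9.} Read the card of $a$. If its numbers sum to less than $n$, read the list prefixes it describes, which have fewer than $3n$ entries in all. Accept if and only if $a$ is a champion.
\end{itemize}
Each round has width $O((nk+(M+k)^2)\log n)=O(n\log^5n)$. Clearly the algorithm never accepts a $0$-input.

Suppose there is a champion. At most $n-1$ of the numbers on its card are nonzero, so it heads at least $n$ of its team's $2n-1$ lists. It is therefore missing from $C$ with probability at most $1/16$.

Now fix $C$. Because $\Delta$ dominates the sample, no sampled player lies in $W(\Delta)$. On the other hand, for any fixed $\Delta'\subseteq C$ with $|W(\Delta')|>M$, the sample misses $W(\Delta')$ with probability at most
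\[e^{-sM/(8n)}=\frac1{16(8n+1)^k}.\]
There are at most $(8n+1)^k$ subsets of $C$ of size at most $k$. So the algorithm rejects after Round 5 with probability at most $1/16$.

If neither failure occurs, the champion lies in $\Delta\cup W(\Delta)$. It is then selected in Round 7 and accepted in Round 9. This proves Lemma \ref{example}, and with it Theorem \ref{main}. \qed

\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{corjmw}]
Let $r=\Qp(f)$. By Lemma \ref{bslemma} and the assumption on $p$, we have $\bs(f)\le36\,\bs(f)^{1/c}r^2$. Thus $\bs(f)\le(36r^2)^{c/(c-1)}$. Lemmas \ref{mid} and \ref{degree} now give
\[\Dp(f)\le36r^2\bs(f)=O(r^{4+2/(c-1)}).\]

For optimality, let $r$ be large and put $p=\lfloor(r^2/\log^{\kappa+1}r)^{1/(c-1)}\rfloor$. Take $f$ from the second half of Theorem \ref{main}. Then
\[\bs(f)\ge D(f)/\deg(f)=\Omega(pr^2/\log^\kappa r),\]
which exceeds $p^c$ for large $r$. So the assumption on $p$ holds. We have $\Qp(f)\le r$, while $\Dp(f)\ge r^{4+2/(c-1)-o(1)}$.
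\end{proof}

\begin{proof}[Proof of Corollary \ref{corrand}]
Nisan \cite{Nis} showed that $\bs(f)=O(R(f))$. So by Lemma \ref{mid} it is enough to prove the bounds on the degree. For (i), combine Claim \ref{batches} with Lemma \ref{degree}.

For (ii), we may assume that $s$ is an integer and $s\le q$. Put $p=\lceil q/s\rceil$. In each tree, give every internal node a \textit{heavy} child, one that has at least as many leaves below it as its sibling. We evaluate the tree in rounds. From the current node, query the variables at the first $p$ nodes of the path that always takes the heavy child. Then follow the true path as far as these answers allow.

In each round we reach a leaf, or advance $p$ steps, or move to a child that is not heavy. The last event at least halves the number of leaves below us, so it happens at most $s$ times. Hence there are at most $1+q/p+s\le3s$ rounds. Lemma \ref{degree} gives $\deg(f)\le36p(3s)^2=O(qs)$.
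\end{proof}

\begin{proof}[Proof of Corollary \ref{corfind}]
As in \cite{GIPS}, the plan is to show that the fixed answer has high degree. Identify an input with its set $Y$ of zeros, and let $k=\lfloor N/2\rfloor$. For $|Y|\le k$, let $F(Y)\notin Y$ be the answer that the algorithm gives with probability at least $2/3$. For $i\in[N]$ and $|U|\le k$, define
\[c_i(U)=\sum_{Y\subseteq U:\ F(Y)=i}(-1)^{|U\setminus Y|}.\]
If $U$ is nonempty, then $\sum_ic_i(U)=0$. If $i\in U$, then only sets $Y$ avoiding $i$ contribute, so $c_i(U)=-c_i(U\setminus\{i\})$.

Let $\Phi_j=\sum_{|U|=j}\sum_{i\notin U}c_i(U)$. Then $\Phi_0=1$, and for $1\le j\le k$,
\[\Phi_j=-\sum_{|U|=j}\ \sum_{i\in U}c_i(U)=\sum_{|U|=j}\ \sum_{i\in U}c_i(U\setminus\{i\})=\Phi_{j-1}.\]
So $c_i(U)\ne0$ for some $i$ and some $U$ of size $k$.

Fix the input bits outside $U$ to $1$. Every setting of the bits in $U$ then satisfies the promise. The indicator of the event $F(Y)=i$ is a total function of these $k$ bits. Its top coefficient is $\pm c_i(U)$, so it has degree $k$. Our algorithm computes it, if we accept exactly when the output is $i$. Lemma \ref{degree} gives $36pr^2\ge k$. The classical statement follows by Claim \ref{batches}.
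\end{proof}

\end{document}
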